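\documentclass[reqno,12pt,letterpaper]{amsart}
\usepackage{amsmath,amssymb,amsthm,url}
\usepackage[colorlinks=true]{hyperref}

\def\smallsection#1{\smallskip\noindent\textbf{#1}.}
\let\epsilon=\varepsilon
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\EE}{{\mathbb E}}
\newcommand{\one}{{\mathbf 1}}
\newcommand{\bk}{{\mathbf k}}
\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemm}[prop]{Lemma}
\numberwithin{equation}{section}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\arcosh}{arcosh}
\renewcommand{\Re}{\operatorname{Re}}

\title[Exact asymptotics of the spectral gap]{Exact asymptotics of the spectral gap for regular and disordered harmonic networks in every dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

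\begin{document}

\begin{abstract}
We study a cube of $N^d$ pinned harmonic oscillators with Langevin heat baths on two opposite faces and determine, in every dimension, how the spectral gap $\lambda_S$ of the generator closes. For identical oscillators, $N^3\lambda_S$ converges to an explicit constant. For a single impurity of any strength we compute the limit of $N^{-1}\log\lambda_S$. For independent random pinning with a bounded density, $-N^{-1}\log\lambda_S$ converges almost surely to the maximum over the spectrum of the inverse localization length of the $d$-dimensional Anderson model. The main step is to prove that this inverse length exists and is continuous at all energies, without assuming localization. We also show that in the disordered network a single damped oscillator suffices for an exponential lower bound on the gap.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

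A harmonic network that is damped only on its boundary relaxes at the speed of the normal mode that is least visible there. To bound the spectral gap from above it is enough to find one such mode. To determine the gap one must bound all modes from below on the damped set, and in dimension $d\ge2$ transfer matrices do not do this sharply. We obtain sharp bounds from an observability inequality for regular networks, and for disordered networks from the fact that $-\log|G(x,y)|$, where $G$ is the Green function, behaves like a first passage percolation metric.

\subsection{Description of the model}
Let $\Lambda=[N]^d$, where $[N]=\{1,\dots,N\}$. All masses coincide and all interaction strengths coincide. After a change of units both equal one, and the energy of the network is $\frac12|p|^2+\frac12\langle q,Bq\rangle$ with
\begin{equation}\label{eq:B}
B=B_\Lambda=-\Delta_\Lambda+\operatorname{diag}(\eta_x),\qquad
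\langle u,-\Delta_\Lambda u\rangle=\sum_{\{x,y\}\subset\Lambda,\ x\sim y}|u(x)-u(y)|^2 .
\end{equation}
The pinning strengths $\eta_x$ lie in a fixed compact subset of $(0,\infty)$. We take the displacements $q_x$ to be scalar, since the components of vector displacements decouple.

Heat baths act on a non-empty set $I=I_N\subset\partial\Lambda$. The friction matrix $\Gamma=\operatorname{diag}(\gamma_x)$ vanishes off $I$, and $0<\gamma_-\le\gamma_x\le\gamma_+$ on $I$ with $\gamma_\pm$ independent of $N$. With $\Theta$ the diagonal matrix of bath temperatures, the dynamics is
\[
dq=p\,dt,\qquad dp=-(Bq+\Gamma p)\,dt+\sqrt{2\Gamma\Theta}\,dW .
\]
We study
\begin{equation}\label{eq:gap}
\lambda_S=\min\{\Re\lambda:\lambda\in\Spec(M)\},\qquad
M=\begin{pmatrix}\Gamma&-1\\ B&0\end{pmatrix}.
\end{equation}
If $\lambda_S>0$, the process has a unique steady state, and $\lambda_S$ is the spectral gap of its generator in the corresponding $L^2$ space \cite[Theorem 3.1]{MPP02}. If $\lambda_S=0$, some normal mode is never damped. The standard configuration for heat conduction has baths on the opposite faces $F_L=\{x_1=1\}$ and $F_R=\{x_1=N\}$ of $\Lambda$.

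\subsection{State of the art and motivation}
The model goes back to Rieder, Lebowitz and Lieb \cite{RLL67}. Villani \cite[Section 9.2]{Vil09} asked how its relaxation rate depends on $N$, and Menegaki \cite{Men20} gave a polynomial lower bound for chains.

Our starting point is the main theorem of Becker and Menegaki \cite[Theorem 1]{BM20}, which we quote from the arXiv version. For identical oscillators they found $\lambda_S\asymp N^{-3}$ in $d=1$. For $d=2$ and $I=F_L\cup F_R$ they obtained $\lambda_S\lesssim N^{-5/2}$, with numerical evidence for the exponent $3$, and they listed the scaling in higher dimensions as an open question. For a sufficiently strong impurity, and for random pinning, they obtained $\lambda_S\le e^{-cN}$ with an unspecified $c$. Their exponential lower bound is restricted to $d=1$. Later work concerns chains: Becker, Menegaki and Yu \cite{BMY23} treat magnetic fields and next-to-nearest-neighbor interactions, and Lu \cite{Lu26} proves logarithmic Sobolev inequalities for weakly anharmonic chains.

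\smallsection{Localization length and relaxation}
In one dimension, the role of the Lyapunov exponent is known for related models. Klopp \cite{Klo16} proved that its maximum governs the narrowest resonances of a long random sample. Zhou, Wang and Chen \cite{ZWC22} observed a similar relation numerically for Liouvillian gaps. For $d=1$, our result on disorder is the analogue of Klopp's.

For $d\ge2$ the exponent itself has to be constructed. Zerner \cite{Zer98} did this for the Green function of a non-negative random potential, that is, at or below the bottom of the spectrum. There the Green function is a sum of positive terms, which gives subadditivity. Inside the spectrum there are cancellations. Multiscale analysis \cite{FS83,DK89} and fractional moments \cite{AM93} bound the Green function from above in the localized regime, but do not give matching lower bounds. Such bounds for eigenfunctions are delicate even on a strip, see Goldsheid and Sodin \cite{GS20}. We are not aware of an earlier proof that the decay rate exists inside the spectrum for $d\ge2$. Since the gap involves every mode, we need it at all energies, including those at which localization is unknown or expected to fail.

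\subsection{Main results}
We consider the three settings of \cite{BM20}.
\begin{itemize}
\item In the \emph{homogeneous network}, $\eta_x=\eta>0$ for all $x$.
\item In the \emph{network with impurity}, the pinning at $o=(\lceil N/2\rceil,\dots,\lceil N/2\rceil)$ is changed to $\eta+\alpha>0$, where $\alpha\ne0$. Put
\[
W(t)=\int_{[-\pi,\pi]^d}\frac{(2\pi)^{-d}\,dk}{t+\sum_{j}(2-2\cos k_j)},\qquad t\ge0 .
\]
Let $t_\alpha>0$ solve $|\alpha|W(t_\alpha)=1$ if $|\alpha|W(0)>1$, and let $t_\alpha=0$ otherwise. Recall that $W(0)=\infty$ exactly when $d\le2$.
\item In the \emph{disordered network}, the $\eta_x$, $x\in\ZZ^d$, are i.i.d.\ with a bounded density $\rho$ of compact support in $(0,\infty)$. The almost sure spectrum of the Anderson model is $\Sigma=[0,4d]+\supp\rho$. With $Q_L=\{-L,\dots,L\}^d$ and $G_Q(x,y;E)=(B_Q-E)^{-1}(x,y)$, we put
\begin{equation}\label{eq:kappa}
\kappa(E)=-\lim_{L\to\infty}\frac1L\,\EE\log|G_{Q_L}(0,Le_1;E)|,\qquad
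\kappa_*=\max_{E\in\Sigma}\kappa(E).
\end{equation}
Theorem \ref{theo:green} shows that these quantities exist and that $\kappa_*>0$.
\end{itemize}

\begin{theo}\label{theo:main}
Let $d\ge1$.
\begin{itemize}
\item \emph{(Homogeneous network):}
\begin{enumerate}
\item If $I$ contains a face of $\Lambda$, then $\lambda_S\asymp N^{-3}$.
\item If $I=F_L\cup F_R$, with fixed friction $\gamma_L$ on $F_L$ and $\gamma_R$ on $F_R$, then
\begin{equation}\label{eq:const}
\lim_{N\to\infty}N^3\lambda_S=\frac{\pi^2\gamma_L}{4+(\eta+4d)\gamma_L^2}+\frac{\pi^2\gamma_R}{4+(\eta+4d)\gamma_R^2}.
\end{equation}
\item If $d\ge2$ and $|I|\le N-2$, then $\lambda_S=0$.
\end{enumerate}
\item \emph{(Network with impurity):} If $I\supset F_L\cup F_R$, then
\[
\lim_{N\to\infty}-\frac1N\log\lambda_S=\kappa_\alpha:=\arcosh(1+t_\alpha/2).
\]
Thus the gap closes exponentially for every $\alpha\ne0$ if $d\le2$, and exactly for $|\alpha|>1/W(0)$ if $d\ge3$.
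\item \emph{(Disordered network):} If $I\supset F_L\cup F_R$, then almost surely
\begin{equation}\label{eq:rate}
\lim_{N\to\infty}-\frac1N\log\lambda_S=\kappa_* .
\end{equation}
For arbitrary non-empty $I\subset\partial\Lambda$, put $R_N=\max_{x\in\Lambda}\min_{y\in I}|x-y|_1\le dN$. Then almost surely
\begin{equation}\label{eq:twosided}
e^{-2\kappa_*R_N-o(N)}\le\lambda_S\le e^{-\kappa_*N+o(N)} .
\end{equation}
\end{itemize}
\end{theo}

By item (3), the lower bounds stated in \cite[Theorem 1]{BM20} for a homogeneous network with two damped particles cannot hold when $d\ge2$. The obstruction is the multiplicity of the eigenvalues of $B$. By \eqref{eq:twosided}, disorder removes it, and one damped particle gives $\log(1/\lambda_S)\asymp N$.

The statements on disorder rest on the following result about the Anderson model.

\begin{theo}\label{theo:green}
The limit in \eqref{eq:kappa} exists locally uniformly in $E\in\RR$. The function $\kappa$ is continuous and non-negative, and $\kappa(\min\Sigma)>0$. For every compact interval $J$ and $\epsilon>0$ there is $N_0$ such that the following holds for $N\ge N_0$ and each $E\in J$. With probability at least $1-e^{-(\log N)^2/20}$, all $x,y\in\Lambda$ satisfy
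\begin{equation}\label{eq:green}
\begin{split}
-\log|G_\Lambda(x,y;E)|&\le\kappa(E)|x-y|_1+\epsilon N,\\
-\log|G_\Lambda(x,y;E)|&\ge\kappa(E)\min\{|x-y|,\dist(x,\partial\Lambda)\}-\epsilon N .
\end{split}
\end{equation}
\end{theo}

The proof has three ingredients. Averaging over a single pinning strength shows that $-\log|G|$ satisfies the triangle inequality up to an error with exponential tails (Lemma \ref{lemm:metric}). This quantity is neither local nor monotone in the domain, so we bound it by a metric that has both properties, defined as a supremum over Agmon-type weights. Finally, a dimension count shows that weights belonging to different boundary conditions can be used simultaneously (Lemma \ref{lemm:combine}). This is why nothing is lost in passing to the local metric.

\smallsection{Open questions}
\begin{itemize}
\item For general $I$ we determine the order of $\log\lambda_S$ in the disordered network, but not its limit. Propagation along undamped faces may contribute.
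\item Our proof uses the density of $\eta_x$. Does \eqref{eq:rate} hold for Bernoulli pinning?
\item For which $\rho$ is $\kappa_*$ attained at an endpoint of $\Sigma$?
\end{itemize}

\smallsection{Notation}
On $\ZZ^d$, $|\cdot|$ and $\dist$ refer to the maximum norm, and $|\cdot|_1$ is the $\ell^1$ norm. We put $Q_L(x)=x+Q_L$. For a cube $Q$, $\partial Q$ is the set of its points with a neighbor outside $Q$, and $Q^\circ=Q\setminus\partial Q$. We write $\|\cdot\|$ for the $\ell^2$ norm and the operator norm, and $X|_A$ for the principal submatrix of $X$ on $A$. Constants $c,C>0$ may depend on the fixed parameters of the model and on $J$, but not on the size of any cube.

\section{Mathematical preliminaries}

Since $\det(M-\lambda)=\det(\lambda^2-\lambda\Gamma+B)$, a number $\lambda$ is an eigenvalue of $M$ if and only if
\begin{equation}\label{eq:pencil}
(B+\lambda^2)u=\lambda\Gamma u\quad\text{for some }u\text{ with }\|u\|=1 .
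\end{equation}
Taking the trace of $M$ gives $\lambda_S\le\gamma_+/2$. The first identity below was also used in \cite{BM20}.

\begin{prop}\label{prop:basic}
Assume \eqref{eq:pencil} and put $a=\Re\lambda$. If $\lambda$ is real, then $a\ge\min_x\eta_x/\gamma_+$. Otherwise
\begin{equation}\label{eq:basic}
2a=\langle u,\Gamma u\rangle,\qquad|\lambda|^2=\langle u,Bu\rangle,\qquad(B-|\lambda|^2)u=\lambda(\Gamma-2a)u,
\end{equation}
and in particular $\|\one_Iu\|+\|(B-|\lambda|^2)u\|\le C\sqrt a$.
\end{prop}

\begin{proof}
The number $\lambda$ is a root of the real polynomial $z^2-\langle u,\Gamma u\rangle z+\langle u,Bu\rangle$. This gives the bound for real roots and the first two identities. The third follows from $\lambda^2+|\lambda|^2=2a\lambda$.
\end{proof}

Real eigenvalues can therefore be ignored in all lower bounds on $\lambda_S$.

The one-dimensional operator $-\Delta_{[N]}$ has eigenvalues $\mu_k=2-2\cos(\pi k/N)$, $0\le k<N$. Its normalized eigenvectors are $\phi_0=N^{-1/2}$ and $\phi_k(n)=\sqrt{2/N}\cos(\pi k(n-\frac12)/N)$ for $k\ge1$. They satisfy
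\begin{equation}\label{eq:modes}
\begin{split}
&|\mu_k-\mu_{k'}|\ge4\sin^2\frac{\pi(k-k')}{2N}\ge\frac{4(k-k')^2}{N^2},\\
&|\phi_k(1)|^2=|\phi_k(N)|^2\le\frac{C(N-k)^2}{N^3}\le\frac CN .
\end{split}
\end{equation}
For $\bk=(k_2,\dots,k_d)$ we call $\phi_\bk=\phi_{k_2}\otimes\dots\otimes\phi_{k_d}$ a \emph{transverse mode}, and put $\mu_\bk=\mu_{k_2}+\dots+\mu_{k_d}$. Every $u$ has an expansion $u=\sum_\bk u_\bk\otimes\phi_\bk$ with $u_\bk\in\ell^2([N])$. For $d=1$ there is one transverse mode, with $\mu_\bk=0$.

From the theory of random operators we use only three facts, none of which requires localization.

\begin{prop}[\cite{Weg81,Min96,SW86}, see also \cite{CGK09}]\label{prop:cited}
Let $X=X_0+\operatorname{diag}(\eta_x)$, where $X_0$ is a fixed real symmetric $n\times n$ matrix and the $\eta_x$ are i.i.d.\ with bounded, compactly supported density $\rho$.
\begin{enumerate}
\item \emph{(Wegner and Minami estimates)} For $k=1,2$, a given interval of length $\delta$ contains at least $k$ eigenvalues of $X$ with probability at most $(\pi\|\rho\|_\infty n\delta)^k$.
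\item \emph{(Spectral averaging)} For every site $x$, every Borel set $\mathcal E\subset\RR$ and all values of the other variables,
\[
\int\langle\delta_x,\one_{\mathcal E}(X)\delta_x\rangle\rho(\eta_x)\,d\eta_x\le\|\rho\|_\infty|\mathcal E| .
\]
\end{enumerate}
\end{prop}

\section{Proofs of the main results}

\subsection{Reduction to boundary values of eigenvectors}
The next lemma takes the place of the Wigner matrix reduction in \cite{BM20}. As there, eigenvalues are located by the argument principle. Using \eqref{eq:basic} on the contour makes the estimate independent of the rank of $\Gamma$.

\begin{lemm}\label{lemm:red}
For a normalized eigenvector $v$ of $B$, let $b(v)=\langle v,\Gamma v\rangle$ and let $\Pi$ be the orthogonal projection onto $v^\perp$. There is $c>0$ such that the following holds for $0<g\le1$.
\begin{enumerate}
\item Suppose that the eigenvalue $E_0$ of $v$ is simple and at distance at least $g$ from the others. Put $\chi=\|(B-E_0)^{-1}\Pi\Gamma^{1/2}\|$, so that $\chi\le\sqrt{\gamma_+}/g$. If $b(v)\le cg$ and $b(v)\chi^2\le c$, then $M$ has an eigenvalue with $|\lambda-i\sqrt{E_0}|\le2b(v)$. In particular $\lambda_S\le2b(v)$.
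\item If all eigenvalues of $B$ are simple and at least $g$ apart, then $\lambda_S\ge cg^2\min_vb(v)$.
\end{enumerate}
\end{lemm}

\begin{proof}
(1): Write $b=b(v)$ and $\omega=\sqrt{E_0}$. If $b=0$, then $i\omega\in\Spec(M)$. Let $b>0$, and suppose that $(B+\lambda^2)u=t\lambda\Gamma u$ with $\|u\|=1$, $t\in[0,1]$ and $|\lambda-i\omega|=2b$. For small $c$, the number $\lambda$ is not real and $|E_0+\lambda^2|\le g/2$. By \eqref{eq:basic} for $t\Gamma$, we have $t\|\Gamma^{1/2}u\|\le2\sqrt b$. Projecting the equation onto $v^\perp$ and onto $v$ gives, for small $c$,
\[
\|\Pi u\|\le4\chi|\lambda|\sqrt b\le\frac12,\qquad
|\langle v,u\rangle|\le\frac{2b|\lambda|}{|E_0+\lambda^2|}=\frac{|\lambda|}{|\lambda+i\omega|}\le\frac23 .
\]
This contradicts $\|u\|=1$. Hence the number of zeros of $\det(\lambda^2-t\lambda\Gamma+B)$ in the disc $|\lambda-i\omega|<2b$ does not depend on $t$. It equals one at $t=0$.

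(2): Let $\lambda,u,a$ be as in \eqref{eq:basic}, and let $v$ belong to an eigenvalue of $B$ closest to $|\lambda|^2$. Then $\|\Pi u\|\le C\sqrt a/g$. If $\|\Pi u\|\ge1/2$, the claim follows since $b(v)\le\gamma_+$. Otherwise $|\langle v,u\rangle|\ge1/2$, so that
\[
\tfrac12\sqrt{b(v)}\le\|\Gamma^{1/2}u\|+\|\Gamma^{1/2}\Pi u\|\le C\sqrt a/g.\qedhere
\]
\end{proof}

\subsection{Homogeneous networks}
We begin with an inequality for the chain. For $e\in\RR$ put
\[
\sigma(e)=\big(\dist(e,\{0,4\})+N^{-2}\big)^{-1/2}\le N .
\]
Let $U_0=0$, $U_1=1$ and $U_{n+1}+U_{n-1}=(2-e)U_n$. Every solution of $(-\Delta_{[N]}-e)w=f$ satisfies
\begin{equation}\label{eq:duhamel}
w(n)=(U_n-U_{n-1})w(1)-\sum_{j<n}U_{n-j}f(j).
\end{equation}
Writing $2-e=2\cos k$, we have $U_n=\sin(nk)/\sin k$. Hence, for $\beta\ge0$,
\begin{equation}\label{eq:cheb}
|U_n|\le n\exp(\beta n)\quad\text{if }\dist(e,[0,4])\le2\cosh\beta-2 .
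\end{equation}

\begin{lemm}\label{lemm:1d}
If $(-\Delta_{[N]}-e)w=f+f'$ with $e\in\RR$ and $\supp f'\subset\{1,N\}$, then
\[
\|w\|\le C\sigma(e)\big(N^{1/2}|w(1)|+N^{1/2}\|f'\|+N\|f\|\big).
\]
\end{lemm}

\begin{proof}
Let $t=\dist(e,[0,4])$. If $t\le N^{-2}$, then $|U_n|\le C\sigma(e)$ for $n\le N$, by \eqref{eq:cheb} and $\sin^2k=e(4-e)/4$. The claim then follows from \eqref{eq:duhamel}.

If $t>N^{-2}$, the resolvent has norm at most $t^{-1}\le CN\sigma(e)$. Moreover, for $n\in\{1,N\}$, \eqref{eq:modes} gives
\[
\|(-\Delta_{[N]}-e)^{-1}\delta_n\|^2\le\frac CN\sum_{j\ge0}\Big(t+\frac{j^2}{N^2}\Big)^{-2}\le Ct^{-3/2}\le CN\sigma(e)^2.\qedhere
\]
\end{proof}

In higher dimensions, a source on any face costs only $N^{3/2}$. This allows friction that does not separate variables.

\begin{lemm}[Observability]\label{lemm:obs}
If $(-\Delta_\Lambda-e)u=f+f'$ with $e\in\RR$ and $\supp f'\subset\partial\Lambda$, then
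\[
\|u\|\le C\big(N^{3/2}\|\one_{F_L}u\|+N^{3/2}\|f'\|+N^2\|f\|\big).
\]
\end{lemm}

\begin{proof}
Split $f'$ into $2d$ pieces with disjoint supports, each contained in a face. Apply Lemma \ref{lemm:1d} to each $u_\bk$ at energy $e-\mu_\bk$, counting the pieces on the lateral faces as part of $f$. Then sum the squares over $\bk$. Since $\sigma\le N$, only the lateral pieces need further attention.

Let $h$ be such a piece, say on $\{x_2=1\}$. By \eqref{eq:modes}, $\|h_\bk\|^2\le CN^{-1}b_{k_3,\dots,k_d}$, with numbers $b_{k_3,\dots,k_d}\ge0$ that sum to $\|h\|^2$. Therefore
\[
N^2\sum_\bk\sigma(e-\mu_\bk)^2\|h_\bk\|^2\le CN\|h\|^2\sup_{t\in\RR}\sum_k\frac1{|t-\mu_k|+N^{-2}} .
\]
If $\mu_{k'}$ is closest to $t$, then $|t-\mu_k|\ge\frac12|\mu_k-\mu_{k'}|\ge2(k-k')^2/N^2$. So the last sum is at most $CN^2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main} for the homogeneous network]
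(1): We may assume $F_L\subset I$. Applying Lemma \ref{lemm:obs} to \eqref{eq:basic}, with $f'=\lambda\Gamma u$ and $f=-2a\lambda u$, gives $1\le C(N^{3/2}\sqrt a+N^2a)$. Thus $\lambda_S\ge cN^{-3}$.

For the upper bound take $v=\phi_{N-1}^{\otimes d}$ and $E_0=\eta+d\mu_{N-1}$. By \eqref{eq:modes}, $b(v)\le CN^{-3}$, and every other product eigenvector with $k_1=N-j$ has eigenvalue at most $E_0-j^2/N^2$. So we can take $g=N^{-2}$. Expanding in transverse modes, we find
\[
\|(B-E_0)^{-1}\Pi\one_{F_L}\|^2\le C\sum_{j\ge1}\frac{j^2}{N^3}\cdot\frac{N^4}{j^4}\le CN .
\]
The same holds for each face, so $\chi^2\le CN$. For large $N$, Lemma \ref{lemm:red} yields an eigenvalue with
\begin{equation}\label{eq:top}
|\lambda-i\sqrt{E_0}|\le CN^{-3}.
\end{equation}

(2): Consider any sequence of eigenvalues $\lambda=\lambda_N$ with $a=\Re\lambda=O(N^{-3})$. The variables now separate, so we can take $u=w\otimes\phi_\bk$ in \eqref{eq:pencil}. Put
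\[
e=|\lambda|^2-\eta-\mu_\bk=\langle w,-\Delta_{[N]}w\rangle\in[0,4].
\]
By \eqref{eq:basic}, $2a=\gamma_L|w(1)|^2+\gamma_R|w(N)|^2$, and Lemma \ref{lemm:1d} gives $\sigma(e)\ge cN$. Along a subsequence we therefore have
\[
e\to e_\infty\in\{0,4\},\qquad N|e-e_\infty|^{1/2}\to z<\infty,\qquad|\lambda|^2\to E_\infty\in[\eta,\eta+4d].
\]
Set $w(0)=(1+\lambda\gamma_L)w(1)$ and $w(N+1)=(1+\lambda\gamma_R)w(N)$. Let $y_n=\sqrt N\,w(n)$ if $e_\infty=0$, and $y_n=(-1)^n\sqrt N\,w(n)$ if $e_\infty=4$. The last equation in \eqref{eq:basic} becomes the recursion with constant coefficients
\[
y_{n+1}-2y_n+y_{n-1}=-(z^2+o(1))N^{-2}y_n,\qquad1\le n\le N,
\]
and $y_0,y_1,y_N$ are $O(1/N)$. Along a further subsequence, $N(y_1-y_0)\to A$. Solving the recursion gives, uniformly in $n$,
\[
y_n=A\,\frac{\sin(zn/N)}z+o(1),\qquad N(y_{n+1}-y_n)=A\cos(zn/N)+o(1),
\]
where the quotient is read as $n/N$ if $z=0$. Since $N^{-1}\sum_{n=1}^N|y_n|^2=1$ and $y_N\to0$, we get $z=\pi j$ for an integer $j\ge1$, and $|A|^2=2\pi^2j^2$. On the other hand,
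\[
N^2|y_1-y_0|^2=N^3|w(1)|^2\big(e_\infty+E_\infty\gamma_L^2+o(1)\big),
\]
and likewise at the right end. Hence
\[
N^3a\to\pi^2j^2\Big(\frac{\gamma_L}{e_\infty+E_\infty\gamma_L^2}+\frac{\gamma_R}{e_\infty+E_\infty\gamma_R^2}\Big).
\]
This is at least the right-hand side of \eqref{eq:const}. For the eigenvalues in \eqref{eq:top} we have $E_\infty=\eta+4d$ and $e\ge\mu_{N-1}-CN^{-3}$. This forces $e_\infty=4$ and $j=1$, which gives equality.

(3): Since $\mu_k+\mu_{N-k}=4$ for $1\le k<N$, the eigenvalue $\eta+4$ of $B$ has multiplicity at least $N-1$. Some corresponding eigenvector therefore vanishes on $I$. It solves \eqref{eq:pencil} with $\lambda=i\sqrt{\eta+4}$.
\end{proof}

\subsection{Single impurities in the network}
Write $B=B_0+\alpha\one_{\{o\}}$ with $B_0=-\Delta_\Lambda+\eta$. For $t>0$, put $E(t)=\eta-t$ if $\alpha<0$, and $E(t)=\eta+4d+t$ if $\alpha>0$. The eigenvalues of $B$ outside $[\eta,\eta+4d]$ are the numbers $E(t)$ with
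\[
|\alpha|W_N(t)=1,\qquad W_N(t)=|\langle\delta_o,(B_0-E(t))^{-1}\delta_o\rangle| .
\]
Since $W_N$ is strictly decreasing, there is at most one solution $t_N$. We set $t_N=0$ if there is none.

Each moment of the spectral measure of $-\Delta_\Lambda$ at $o$ eventually equals that of $-\Delta_{\ZZ^d}$, whose spectral measure is symmetric about $2d$. Hence $W_N\to W$ on $(0,\infty)$, and so $t_N\to t_\alpha$.

\begin{proof}[Proof of Theorem \ref{theo:main} for the network with impurity]
\mbox{}

\smallsection{Upper bound}
We may assume $t_\alpha>0$. Let $v$ be the normalized eigenvector for $E(t_N)$, so that $v=-\alpha v(o)(B_0-E(t_N))^{-1}\delta_o$. We use the argument of Combes and Thomas \cite{CT73}. Fix $0<\beta<\kappa_\alpha$. The symmetric part of $e^{\pm\beta x_j}B_0e^{\mp\beta x_j}$ differs from $B_0$ by at most $2\cosh\beta-2<t_\alpha$ in norm. So the conjugated resolvent at $E(t_N)$ is bounded uniformly for large $N$, and $\|e^{\pm\beta(x_j-o_j)}v\|\le C_\beta$ for each $j$. Thus $b(v)\le C_\beta e^{-\beta N}$. Lemma \ref{lemm:red}, with $g$ independent of $N$, gives $\lambda_S\le2C_\beta e^{-\beta N}$.

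\smallsection{Lower bound}
Let $\lambda,u,a$ be as in \eqref{eq:basic} and put $E=|\lambda|^2$. Then $\dist(E-\eta,[0,4d])\le t_N$ and
\begin{equation}\label{eq:imp}
(B_0-E)u=-\alpha u(o)\delta_o+f,\qquad\|f\|+\|\one_Iu\|\le C\sqrt a .
\end{equation}
Lemma \ref{lemm:obs} gives $1\le CN^2(|u(o)|+\sqrt a)$. It remains to bound $u(o)$.

For even $k$ we have $|\phi_k(\lceil N/2\rceil)|\ge N^{-3/2}$, and the corresponding $\mu_k$ are $O(1/N)$-dense in $[0,4]$. We can thus choose $\bk$ such that
\[
|\phi_\bk(o_2,\dots,o_d)|\ge N^{-3d/2},\qquad\dist(E-\eta-\mu_\bk,[0,4])\le t_N+C/N .
\]
Apply \eqref{eq:duhamel} and \eqref{eq:cheb} to $u_\bk$, from the left end for $n\le o_1$ and from the right end for $n\ge o_1$. The source at $o_1$ enters neither formula, so
\[
\max_n|u_\bk(n)|\le e^{(\kappa_\alpha+o(1))N/2}\sqrt a .
\]
The $\bk$-th component of \eqref{eq:imp} at $n=o_1$ now gives a bound of the same form for $|u(o)|$. Therefore $a\ge e^{-(\kappa_\alpha+o(1))N}$, uniformly in $\lambda$.
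\end{proof}

\subsection{The localization length of the Anderson model}
In this subsection we prove Theorem \ref{theo:green}. We fix $E\in J$, and all estimates are uniform in $E$. Let $H=-\Delta_{\ZZ^d}+\operatorname{diag}(\eta_x)$.

A \emph{solution in} a cube $Q$ is a function $\psi:Q\to\RR$ with $(H-E)\psi=0$ on $Q^\circ$. A \emph{fundamental solution on} $Q$ is a real symmetric matrix $G$ on $Q$ such that $(H-E)G(\cdot,y)=\delta_y$ on $Q^\circ$ for all $y\in Q$. For example, $G_{Q'}|_Q$ is a fundamental solution for every cube $Q'\supset Q$.

By symmetry of $G$, we have $G(H-E)f=f$ whenever $\supp f\subset Q^\circ$. Taking $f=\one_A\psi$ for a solution $\psi$ gives Green's formula
\begin{equation}\label{eq:gf}
\psi(x)=\sum_{u\in A,\ v\notin A,\ u\sim v}\big(G(x,u)\psi(v)-G(x,v)\psi(u)\big),\qquad x\in A\subset Q^\circ .
\end{equation}
We shall use the Wegner estimate in the form
\begin{equation}\label{eq:wegner}
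\PP(\|G_Q\|>t)\le C|Q|/t .
\end{equation}

\smallsection{The Green function as a metric}
Put $T_Q(x,y)=-\log|G_Q(x,y;E)|$. Averaging over single sites is the usual way to bound $|G|$ from above \cite{AM93}. Here we use it to bound $|G|$ from below.

\begin{lemm}\label{lemm:metric}
There are $C$ and $C_0\ge1$ such that for every cube $Q$, all $x,y,z\in Q$ and $t\ge0$,
\begin{align}
\PP\big(T_Q(x,y)>C_0|x-y|+t\big)&\le Ce^{-t/4},\label{eq:lip}\\
\PP\big(T_Q(x,z)>T_Q(x,y)+T_Q(y,z)+t\big)&\le8\|\rho\|_\infty e^{-t}.\label{eq:tri}
\end{align}
\end{lemm}

\begin{proof}
Let $P$ be a real polynomial that is affine in each of $k$ pinning strengths, and let $p\neq0$ be the coefficient of their product. Since $\sup_{r\in\RR}\EE|\eta_0-r|^{-1/2}<\infty$, integrating one variable at a time gives
\begin{equation}\label{eq:multi}
\EE|P|^{-1/2}\le C^k|p|^{-1/2}.
\end{equation}
For $A\subset Q$ let $Z(A)=\det((B_Q-E)|_A)$, which is almost surely non-zero. For $A'\subset A$, the coefficient of $\prod_{u\in A'}\eta_u$ in $Z(A)$ is $Z(A\setminus A')$. Thus
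\begin{equation}\label{eq:minor}
\EE|Z(A\setminus A')/Z(A)|^{1/2}\le C^{|A'|}.
\end{equation}

Let $\pi$ be a shortest lattice path from $x$ to $y$, and let $S$ consist of $\pi$ and its neighbors in $Q$. Then $|S|\le C(|x-y|+1)$. The cofactor $P=G_Q(x,y)Z(Q)$ is affine in each $\eta_u$ with $u\in S\setminus\pi$. The coefficient of their product is, up to sign, the corresponding cofactor of the submatrix on $\pi\cup(Q\setminus S)$. This submatrix is block diagonal. Its block on $\pi$ is tridiagonal with off-diagonal entries $-1$, and $x,y$ are the ends of $\pi$. So the coefficient is $\pm Z(Q\setminus S)$, and \eqref{eq:multi} gives
\begin{equation}\label{eq:num}
\EE|Z(Q\setminus S)/P|^{1/2}\le C^{|S|}.
\end{equation}

Next let $S'$ be the set of neighbors of $S$ in $Q\setminus S$, and let $X$ be the principal submatrix on $S'$ of $((B_Q-E)|_{Q\setminus S})^{-1}$. By the Schur complement formula,
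\[
Z(Q)/Z(Q\setminus S)=\det\big((B_Q-E)|_S-VXV^*\big),\qquad\|V\|\le2d .
\]
The $j$-th singular value of the matrix on the right is at most $C(1+s_j(X))$, where $s_j(X)$ are the singular values of $X$, completed by zeros. Since $X$ is real symmetric,
\[
\prod_j(1+s_j(X))\le2^{|S'|/2}|\det(1+iX)|\le2^{|S'|/2}\sum_{A\subset S'}|\det(X|_A)| .
\]
By Jacobi's identity, $\det(X|_A)=Z(Q\setminus(S\cup A))/Z(Q\setminus S)$. Hence \eqref{eq:minor} and $|S'|\le2d|S|$ yield $\EE|Z(Q)/Z(Q\setminus S)|^{1/2}\le C^{|S|}$. Together with \eqref{eq:num} and the Cauchy--Schwarz inequality, this gives $\EE|G_Q(x,y)|^{-1/4}\le C^{|S|}$. Markov's inequality now gives \eqref{eq:lip}.

For \eqref{eq:tri}, condition on all variables except $\eta_y$. The Schur complement formula at $y$ reads
\[
G_Q(x,y)=\frac{a}{w},\qquad G_Q(y,z)=\frac{a'}w,\qquad G_Q(x,z)=a''+\frac{aa'}w,\qquad w=\eta_y-r,
\]
where $a,a',a'',r$ are real and do not depend on $\eta_y$. By \eqref{eq:lip}, $aa'\ne0$ almost surely. Thus
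\[
\frac{G_Q(x,z)}{G_Q(x,y)G_Q(y,z)}=w(1+\zeta w),\qquad\zeta=\frac{a''}{aa'} .
\]
Suppose $|w(1+\zeta w)|<\tau$. If $|1+\zeta w|\ge1/2$, then $|w|<2\tau$. Otherwise $|\zeta w|>1/2$, and then $|w+1/\zeta|<2\tau$. So $\eta_y$ lies in a set of measure at most $8\tau$. Take $\tau=e^{-t}$.
\end{proof}

\smallsection{A local metric}
We call $h:Q\to\RR$ an \emph{$s$-weight on $Q$} if there is a fundamental solution $G$ on $Q$ such that, for all $x,y\in Q$,
\begin{equation}\label{eq:weight}
|h(x)-h(y)|\le C_0|x-y|+s,\qquad|G(x,y)|\le e^{s-|h(x)-h(y)|}.
\end{equation}
For a given $s$, define
\[
D_Q(x,y)=\sup\{|h(x)-h(y)|:h\text{ is an $s$-weight on }Q\},
\]
with $D_Q=0$ if there is no weight. This is a pseudometric that depends only on $(\eta_u)_{u\in Q}$. It is upper semicontinuous in these variables by compactness, and hence measurable. Weights restrict to weights on smaller cubes, so $D_{Q'}\le D_Q$ on $Q$ if $Q\subset Q'$.

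Let $Q\subset Q'$ and $T=T_{Q'}$. By Lemma \ref{lemm:metric}, with probability at least $1-C|Q|^3e^{-s/8}$ all $x,y,z\in Q$ satisfy
\[
|T(x,y)-T(x,z)|\le T(y,z)+s/2\le C_0|y-z|+s .
\]
On this event,
\begin{equation}\label{eq:Tweight}
T(x,\cdot)\text{ is an $s$-weight on }Q\text{ and }T(x,x)\le s,\quad\text{for every }x\in Q .
\end{equation}
In particular $T\le D_Q+s$ on $Q$. The converse is the following deterministic lemma, which is proved in Appendix \ref{app}. Its point is that the weights may come with different fundamental solutions.

\begin{lemm}[Combining weights]\label{lemm:combine}
Fix $k\in\mathbb N$ and $\theta>0$, and let $\ell$ be sufficiently large. Let $h_1,\dots,h_k$ be $s$-weights on $Q_{2\ell}$, with $s\le(\log\ell)^3$, and put
\[
r(x)=\min_{y\in\partial Q_\ell}\ \max_{i\le k}|h_i(x)-h_i(y)| .
\]
Then every solution $\psi$ in $Q_\ell$ satisfies $|\psi(x)|\le e^{-r(x)+\theta\ell}\max_{Q_\ell}|\psi|$ for all $x\in Q_\ell$.
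\end{lemm}

\smallsection{From one scale to all larger scales}
We call $Q_\ell(z)$ \emph{$(m,\theta)$-regular} if every solution $\psi$ in $Q_\ell(z)$ satisfies
\[
|\psi(x)|\le e^{-m\ell}\max_{Q_\ell(z)}|\psi|\qquad\text{for }|x-z|\le\theta\ell .
\]
This always holds if $m\le0$. The next lemma is a fixed-energy multiscale analysis in the spirit of \cite{FS83,DK89}, arranged so that the loss in the rate is small.

\begin{lemm}\label{lemm:msa}
Put $\delta(\theta)=\exp(-\theta^{-d-1})$. There is $\theta_0>0$ such that the following holds for $0<\theta\le\theta_0$, $\ell\ge\ell_*(\theta)$ and $m\ge0$. Suppose that $Q_\ell$ is $(m,\theta)$-regular with probability at least $1-\delta(\theta)$. Then for every $L\ge\ell^2$, the cube $Q_L$ is $(m-2\theta(4m+1),0)$-regular with probability at least $1-\exp(-L^{1/9})$.
\end{lemm}

\begin{proof}
We prove a single step. Let $\ell$ exceed a constant independent of $\theta$, let $\ell^{-1/2}\le\theta\le\theta_0$, and let $\ell^2\le L\le\ell^4$. We claim that the hypothesis implies
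\begin{equation}\label{eq:step}
\PP\big(Q_L\text{ is }((1-4\theta)(m-\theta),\theta)\text{-regular}\big)\ge1-\exp(-L^{1/9}).
\end{equation}
The lemma follows by induction along $\ell_j=\ell^{2^j}$ and $\theta_j=2^{-j}\theta$. Indeed, for $\ell\ge\ell_*(\theta)$ we have $\theta_j\ge\ell_j^{-1/2}$ and $\exp(-\ell_j^{1/9})\le\delta(\theta_j)$ for all $j$, and the $j$-th step lowers the rate by at most $\theta_j(4m+1)$.

To prove \eqref{eq:step} we may assume $m>\theta$. Let $r=\lfloor\theta\ell\rfloor$. Tile $\ZZ^d$ by the cells $z+\{0,\dots,r-1\}^d$, $z\in r\ZZ^d$, and identify each cell with its corner $z$. A cell is \emph{good} if $Q_\ell(z)$ is $(m,\theta)$-regular, and \emph{bad} otherwise. It is \emph{inner} if $|z|\le L-\ell$. We exclude two events:
\begin{enumerate}
\item[(a)] $\|G_{Q_L}\|>e^{\theta\ell/2}$.
\item[(b)] There is a sequence of $t\ge L/\ell$ distinct cells, starting in $Q_L$ and with steps of length at most $2\ell$, of which at least half are bad.
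\end{enumerate}
At most $Z=(9/\theta)^d$ cells lie within distance $2\ell$ of a given cell. So any set of at least $t/2$ cells contains at least $t/(2Z)$ cells whose cubes $Q_\ell(z)$ are disjoint. The probability of (b) is therefore at most
\[
|Q_L|\sum_{t\ge L/\ell}\big(2Z\,\delta(\theta)^{1/(2Z)}\big)^t\le2|Q_L|\,2^{-L/\ell},
\]
if $\theta_0$ is small. By \eqref{eq:wegner}, the probability of (a) is at most $C|Q_L|e^{-\theta\ell/2}$. Since $\theta\ell\ge L^{1/8}$, the sum of the two is at most $\exp(-L^{1/9})$.

Assume that neither event occurs. Let $\psi$ be a solution in $Q_L$, and start at a point $x_0$ with $|x_0|\le\theta L$ and $\psi(x_0)\ne0$. From the current point $x$, with cell $z$, proceed as follows.
\begin{itemize}
\item If $z$ is not inner, stop.
\item If $z$ is inner and good, \emph{jump} to a point $x'\in Q_\ell(z)$ with $|\psi(x')|\ge e^{m\ell}|\psi(x)|$.
\item If $z$ is inner and bad, let $A$ be the union of the nearest-neighbor component of inner bad cells containing $z$. By \eqref{eq:gf} there is an edge $u\in A$, $v\notin A$ with $\max(|\psi(u)|,|\psi(v)|)\ge e^{-\theta\ell}|\psi(x)|$. Walk through the component to the cell $z'$ of $v$. If $z'$ is not inner, stop. Otherwise $z'$ is good and $u,v$ are within distance $\theta\ell$ of $z'$. Then jump to a point $x'\in Q_\ell(z')$ with $|\psi(x')|\ge e^{(m-\theta)\ell}|\psi(x)|$.
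\end{itemize}
Each jump increases $|\psi|$, so the procedure stops, say after $n$ jumps. Then $|\psi(x_0)|\le e^{-n(m-\theta)\ell}\max_{Q_L}|\psi|$, and it remains to show that $n\ge(1-4\theta)L/\ell$.

Suppose not, and erase the loops from the sequence of visited cells. The remaining path covers a distance of at least $(1-2\theta)L$. It consists of at most $n$ jumps, of length at most $(1+\theta)\ell$ each, and of steps of length $r$ out of bad cells. The jumps cover at most $(1-3\theta)L$. So there are at least $\theta L/r\ge L/\ell\ge n$ steps out of bad cells. The path without its last cell then realizes (b), a contradiction.
\end{proof}

\smallsection{Matching upper and lower bounds}
We now apply to $D_Q$ a finite-scale form of the subadditivity argument of first passage percolation, cf.\ \cite{Kes86}. It produces one number that governs both bounds.

\begin{prop}\label{prop:scale}
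Let $\epsilon>0$ and let $N$ be sufficiently large. For every $E\in J$ there is a deterministic $m\in[0,2C_0]$ with the following properties.
\begin{enumerate}
\item For every $L\ge\sqrt N$, the cube $Q_L$ is $(m-\epsilon,0)$-regular with probability at least $1-\exp(-L^{1/9})$.
\item With probability at least $1-e^{-(\log N)^2/10}$, we have $T_\Lambda(x,y)\le m|x-y|_1+\epsilon N$ for all $x,y\in\Lambda$.
\item For every $L\ge N$, we have $\EE\,T_{Q_L}(0,Le_1)\le(m+\epsilon)L$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $\theta=\min(\theta_0,\epsilon/(22C_0))$, $q=\lceil1/\theta\rceil$ and the set of directions $\mathcal U=\{u\in q^{-1}\ZZ^d:|u|=1\}$. Fix an integer $n$ with $5C_0|\mathcal U|/\sqrt n\le\theta\delta(\theta)$. We use the same $s=(\log N)^2$ at all the scales
\[
\ell_j=q\lceil N^{1/5}\rceil n^j,\qquad0\le j\le n .
\]
For $u\in\mathcal U$ put
\[
Y_j(u)=\ell_j^{-1}D_{Q_{2\ell_j}}(0,\ell_ju)\in[0,2C_0],\qquad a_j(u)=\EE\,Y_j(u).
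\]
The function $a_j$ is invariant under permutations and sign changes of the coordinates.

By the triangle inequality and monotonicity in the cube, $Y_{j+1}(u)\le\bar Y_j(u)$, where $\bar Y_j(u)$ is the average of the translates of $Y_j(u)$ by $i\ell_ju$, $0\le i<n$. Translates whose indices differ by at least $5$ are independent, so $\bar Y_j(u)$ has variance at most $9C_0^2/n$. It follows that $a_{j+1}\le a_j$ and
\[
\EE|Y_{j+1}(u)-a_j(u)|\le a_j(u)-a_{j+1}(u)+3C_0/\sqrt n .
\]
There is $j<n$ with $\sum_u(a_j(u)-a_{j+1}(u))\le2C_0|\mathcal U|/n$. For this $j$,
\begin{equation}\label{eq:conc}
\sum_{u\in\mathcal U}\EE|Y_{j+1}(u)-a_j(u)|\le\theta\delta(\theta).
\end{equation}
We define $m=\min_ua_j(u)$, and let $u_*$ be a minimizer.

(1): Let $\ell=\ell_{j+1}$. We may assume $m>\epsilon$. By \eqref{eq:conc}, with probability at least $1-\delta(\theta)$ we have $Y_{j+1}(u)>m-\theta$ for all $u\in\mathcal U$. On this event, choose $s$-weights $h_u$ on $Q_{2\ell}$ with $|h_u(\ell u)-h_u(0)|>(m-\theta)\ell$. Every point of $\partial Q_\ell$ is within distance $\theta\ell$ of some $\ell u$. So, by \eqref{eq:weight}, the function $r$ of Lemma \ref{lemm:combine} satisfies
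\[
r(x)\ge(m-\theta-2C_0\theta)\ell-2s\qquad\text{for }|x|\le\theta\ell .
\]
That lemma, applied with $\theta/2$, shows that $Q_\ell$ is $(m-(2C_0+2)\theta,\theta)$-regular. Now apply Lemma \ref{lemm:msa}. We have $\ell^2\le\sqrt N$, and the total loss in the rate is at most $22C_0\theta\le\epsilon$.

(2): From now on let $\ell=\ell_j$. Each vector $\pm2e_k$ is a sum $u'+u''$ of two images of $u_*$ under the lattice symmetries: take $u'$ with $k$-th coordinate $\pm1$, and reverse its other coordinates to obtain $u''$.

Given $x,y\in\Lambda$, choose $x',y'\in2\ell\ZZ^d$ within distance $5\ell$ of $x,y$, respectively, and at distance at least $3\ell$ from $\partial\Lambda$ inside $\Lambda$. Join them by a shortest path in $2\ell\ZZ^d$, and replace each step by the two steps $\ell u'$, $\ell u''$. This gives points $z_0=x',\dots,z_p=y'$ with $p\ell=|x'-y'|_1$ and $Q_{2\ell}(z_i)\subset\Lambda$. The variables
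\[
D_i=D_{Q_{2\ell}(z_i)}(z_i,z_{i+1})\in[0,2C_0\ell]
\]
have mean $m\ell$. Their cubes are disjoint if $|i-i'|\ge7d$, because $|z_i-z_{i'}|\ge(|i-i'|/d-2)\ell$. Hoeffding's inequality, applied in each residue class modulo $7d$, gives
\[
\PP\Big(\sum_{i<p}D_i>mp\ell+\epsilon N/2\Big)\le7d\,e^{-c\epsilon^2N/\ell}.
\]
On the event \eqref{eq:Tweight} for $Q=Q'=\Lambda$, we have $T_\Lambda(x,y)\le\sum_{i<p}D_i+C\ell$. A union bound over $x,y$ finishes the proof.

(3): Write $T=T_{Q_L}$. Construct the same kind of path from $z_0=0$ to $z_p=p\ell e_1$, where $p$ is the largest even integer with $p\ell\le L-3\ell$. Integrating the tail bounds \eqref{eq:lip} and \eqref{eq:tri} gives
\[
\EE\,T(0,Le_1)\le\sum_{i<p}\EE\,T(z_i,z_{i+1})+Cp+C\ell .
\]
Apply \eqref{eq:Tweight} with $Q=Q_{2\ell}(z_i)$ and $Q'=Q_L$. It shows that $T(z_i,z_{i+1})\le D_i+s$ outside an event of probability $e^{-s/9}$, however large $L$ is. By \eqref{eq:lip}, the positive part of $T(z_i,z_{i+1})$ has second moment at most $C\ell^2$. Hence $\EE\,T(z_i,z_{i+1})\le m\ell+s+C\ell e^{-s/18}$, and the claim follows for large $N$.
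\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:green}]
Let $\kappa_L(E)=L^{-1}\EE\,T_{Q_L}(0,Le_1)$. For fixed $L$, the integrand is almost surely continuous at any given energy, and it is uniformly integrable by \eqref{eq:wegner} and \eqref{eq:lip}. So $\kappa_L$ is continuous.

Let $N$ and $m$ be as in Proposition \ref{prop:scale}, and let $L\ge N$. The function $\psi=G_{Q_L}(\cdot,Le_1)$ is a solution in $Q_L$ and is bounded by $\|G_{Q_L}\|$. By \eqref{eq:wegner}, $\EE\log^+\|G_{Q_L}\|\le C\log L$. Thus (1) gives $\kappa_L(E)\ge m-2\epsilon$ for large $N$, while (3) gives $\kappa_L(E)\le m+\epsilon$. Therefore $(\kappa_L)$ is uniformly Cauchy on $J$. Its limit $\kappa$ is continuous and satisfies $|\kappa(E)-m|\le2\epsilon$. In particular $\kappa\ge0$.

The first inequality in \eqref{eq:green}, with $C\epsilon$ in place of $\epsilon$, now follows from (2). For the second, let $r=\min\{|x-y|,\dist(x,\partial\Lambda)\}$. Then $G_\Lambda(\cdot,y)$ is a solution in $Q_r(x)$. By (1) and \eqref{eq:wegner}, outside an event of probability $\exp(-N^{1/19})$ we have $\|G_\Lambda\|\le e^{\sqrt N}$, and all cubes $Q_L(z)\subset\Lambda$ with $L\ge\sqrt N$ are $(m-\epsilon,0)$-regular. Then $T_\Lambda(x,y)\ge(m-\epsilon)r-C\sqrt N$ for all $x,y$. Since $\epsilon$ is arbitrary, \eqref{eq:green} follows.

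Finally let $E=\min\Sigma=\min\supp\rho$. Here we use the random walk representation, as in \cite{Zer98}. Let $(S_t)$ be simple random walk from $0$, with expectation $\mathbf E$, and let $\tau$ be its hitting time of $\partial Q_L$. The equation for $\psi$ gives
\[
|\psi(0)|\le\|G_{Q_L}\|\,\Xi,\qquad\Xi=\mathbf E\prod_{t<\tau}\frac{2d}{2d+\eta_{S_t}-E}.
\]
All factors are at most one, and the walk visits at least $L$ distinct sites before time $\tau$. Hence $\EE\,\Xi\le\vartheta^L$, where $\vartheta=\EE[2d/(2d+\eta_0-E)]<1$. By Jensen's inequality, $\kappa(E)\ge\log(1/\vartheta)>0$.
\end{proof}

\subsection{Disordered networks}
It remains to pass from a fixed energy to the eigenvalues of $B$. These lie in $\Sigma$, because $\|{-\Delta_\Lambda}-2d\|\le2d$.

\begin{lemm}\label{lemm:ev}
Let $\epsilon>0$. Almost surely the following holds for all large $N$.
\begin{enumerate}
\item The eigenvalues of $B$ are simple and at least $N^{-2d-2}$ apart.
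\item If $Bv=Ev$, $\|v\|=1$ and $|v(x)|\ge N^{-d}$, then $\varphi=v/v(x)$ satisfies
\begin{equation}\label{eq:ev}
e^{-\kappa(E)|x-y|_1-2\epsilon N}\le|\varphi(y)|\le e^{-\kappa(E)\dist(x,\partial\Lambda)+2\epsilon N}\quad\text{for all }y\in\partial\Lambda .
\end{equation}
\item There are $v,E,x$ as in (2) with $\kappa(E)\ge\kappa_*-\epsilon$ and $\dist(x,\partial\Lambda)\ge(\frac12-\epsilon)N$.
\end{enumerate}
\end{lemm}

\begin{proof}
By the Borel--Cantelli lemma, it suffices to show that the probabilities of failure are summable in $N$.

(1): As in \cite{BM20}, put $g=N^{-2d-2}$ and cover $\Sigma$ by $O(1/g)$ intervals of length $2g$ that overlap by $g$. By Minami's estimate, the probability that one of them contains two eigenvalues is $O(N^{-2})$.

(2): Fix $x\in\Lambda$. For $E\notin\Spec(B|_{\Lambda\setminus\{x\}})$, let $\varphi_E$ be the unique function with $\varphi_E(x)=1$ and $(B-E)\varphi_E=0$ off $x$. Let $\mathcal E_x$ be the set of $E\in\Sigma$ for which $\varphi_E$ is undefined or violates \eqref{eq:ev}. This set does not depend on $\eta_x$.

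For fixed $E$, almost surely $\varphi_E=G_\Lambda(\cdot,x;E)/G_\Lambda(x,x;E)$. So \eqref{eq:green}, for the pairs $(x,y)$ and $(x,x)$, gives $\EE|\mathcal E_x|\le Ce^{-(\log N)^2/20}$. By spectral averaging over $\eta_x$,
\[
\EE\langle\delta_x,\one_{\mathcal E_x}(B)\delta_x\rangle\le Ce^{-(\log N)^2/20}.
\]
Outside an event of summable probability, we thus have $\langle\delta_x,\one_{\mathcal E_x}(B)\delta_x\rangle<N^{-2d}$ for all $x$. Then an eigenvalue $E$ with $|v(x)|\ge N^{-d}$ does not lie in $\mathcal E_x$, and $v/v(x)=\varphi_E$.

(3): Choose $E_*=\eta_*+e$ with $\kappa(E_*)=\kappa_*$, $\eta_*\in\supp\rho$ and $e\in[0,4d]$. Choose $\delta>0$ such that $\kappa\ge\kappa_*-\epsilon$ on $J_*=[E_*-4\delta,E_*+4\delta]$. Fix a finitely supported unit vector $f$ with $\|(-\Delta_{\ZZ^d}-e)f\|\le\delta$.

There are at least $c_\epsilon N$ translates of $f$ with disjoint supports at distance at least $\max\{2,(\frac12-\epsilon)N\}$ from $\partial\Lambda$. With probability at least $1-e^{-c'_\epsilon N}$, one of them, say $\tilde f$, has $|\eta_x-\eta_*|\le\delta$ throughout its support. Then $\|(B-E_*)\tilde f\|\le2\delta$, so $\|\one_{J_*}(B)\tilde f\|^2\ge3/4$. Hence some normalized eigenvector with eigenvalue in $J_*$ satisfies $|\langle v,\tilde f\rangle|^2\ge\frac34N^{-d}$. For large $N$ it follows that $|v(x)|\ge N^{-d}$ at some $x\in\supp\tilde f$.
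\end{proof}

\begin{proof}[Proof of Theorem \ref{theo:main} for the disordered network]
We apply Lemma \ref{lemm:red} with $g=N^{-2d-2}$.

\smallsection{Upper bound}
The eigenvector in Lemma \ref{lemm:ev}(3) has
\[
b(v)\le\gamma_+N^d\exp\big(-(\kappa_*-\epsilon)(1-2\epsilon)N+4\epsilon N\big).
\]
Since $\kappa_*>0$, this is exponentially small when $\epsilon$ is small. So Lemma \ref{lemm:red}(1) applies and gives $\lambda_S\le2b(v)$.

\smallsection{Lower bound}
Every normalized eigenvector has a site $x$ with $|v(x)|\ge N^{-d/2}$. Choose $y\in I$ with $|x-y|_1\le R_N$. Then \eqref{eq:ev} gives $b(v)\ge\gamma_-N^{-d}e^{-2\kappa_*R_N-4\epsilon N}$, and Lemma \ref{lemm:red}(2) yields
\[
\lambda_S\ge cN^{-5d-4}e^{-2\kappa_*R_N-4\epsilon N}.
\]

Letting $\epsilon\to0$ along a sequence proves \eqref{eq:twosided}. If $I\supset F_L\cup F_R$, then $R_N\le N/2$, and \eqref{eq:rate} follows.
\end{proof}

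\appendix
\section{Combining weights}\label{app}

We prove Lemma \ref{lemm:combine}. One weight allows us to cut a solution into solutions that live near its level sets. The restrictions of solutions to different layers are then nearly independent, so a typical layer carries only a small part of the dimension of the solution space. Layers of the $k$ weights together enclose a region. The solution space therefore has smaller effective dimension on that region, and after finitely many repetitions this dimension is zero.

\begin{proof}[Proof of Lemma \ref{lemm:combine}]
We may assume $s=(\log\ell)^3$. Let $G_i$ be a fundamental solution belonging to $h_i$, and put
\[
Q=Q_\ell,\qquad K=e^{2s},\qquad w=\lfloor\ell^{1/3}\rfloor,\qquad p=3d+1,\qquad R=5pw^2 .
\]
For large $\ell$, every fixed power of $\ell$ is smaller than $e^s$, and every fixed power of $K$ is smaller than $e^{w/2}$.

Let $\mathcal S\subset\ell^2(Q)$ be the space of solutions in $Q$. For $A\subset Q$ and $\tau>0$, let $\nu(A,\tau)$ be the number of singular values greater than $\tau$ of the map $\mathcal S\ni\psi\mapsto\one_A\psi$. This is the largest dimension of a subspace on which $\|\one_A\psi\|>\tau\|\psi\|$ for $\psi\ne0$. It is also the smallest codimension of a subspace on which $\|\one_A\psi\|\le\tau\|\psi\|$. It increases with $A$.

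Fix $x\in Q$ with $r(x)>R$, and let $g_i=|h_i-h_i(x)|$. By \eqref{eq:weight}, $g_i$ changes by at most $2s$ along an edge, and
\begin{equation}\label{eq:Gi}
|G_i(y,z)|\le e^{s-|g_i(y)-g_i(z)|}.
\end{equation}
Define regions and layers by
\[
A_t=\{y\in Q:\max_ig_i(y)\le t\},\qquad F^i_t=\{y\in A_{t+2s}:|g_i(y)-t|\le2s\}.
\]
For $0\le t\le R$ we have $x\in A_t\subset Q^\circ$.

\smallsection{Step 1: The layers control the region}
Let $0\le t\le R$. Both ends of an edge leaving $A_t$ lie in some $F^i_t$. So \eqref{eq:gf}, with $G=G_1$, gives $\|\one_{A_t}\psi\|\le K\max_i\|\one_{F^i_t}\psi\|$ for $\psi\in\mathcal S$. Intersecting $k$ subspaces, we obtain
\begin{equation}\label{eq:A1}
\nu(A_t,K\tau)\le\sum_{i\le k}\nu(F^i_t,\tau).
\end{equation}

\smallsection{Step 2: Parallel layers are independent}
Fix $i$ and $t\ge0$, and put $t_j=t+4jw$ and $F_j=F^i_{t_j}$ for $1\le j\le w$. We claim that
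\begin{equation}\label{eq:A2}
\sum_{j\le w}\nu(F_j,\tau)\le\nu(A_{t+5w^2},\tau/K^2)\qquad\text{if }\tau\ge K^2e^{-w}.
\end{equation}
Extend $\psi\in\mathcal S$ by zero. Then $f=(H-E)\psi$ vanishes on $Q^\circ$, and $\psi=G_if$. Let
\[
S_j=\{z\in Q_{2\ell}:|g_i(z)-t_j|<2w\},\qquad P_j\psi=\one_QG_i\one_{S_j}f .
\]
Since $\one_{S_j}f$ vanishes on $Q^\circ$, the operator $P_j$ maps $\mathcal S$ to $\mathcal S$. By \eqref{eq:Gi}, $\|P_j\|\le K$. The sets $S_j$ are disjoint, and $|g_i(y)-g_i(z)|\ge w$ for $y\in F_j$ and $z\notin S_j$. Hence, on $\mathcal S$,
\[
\|\one_{F_j}(P_{j'}-\delta_{jj'})\|\le Ke^{-w}\qquad\text{for all }j,j' .
\]

Choose subspaces $V_j\subset\mathcal S$ of dimension $\nu(F_j,\tau)$ on which $\|\one_{F_j}\psi\|\ge\tau\|\psi\|$. Let $\psi_j\in V_j$ with $\max_j\|\psi_j\|=1$, the maximum being attained at $j_0$. Then $\Psi=\sum_jP_j\psi_j$ satisfies
\[
\|\Psi\|\le wK,\qquad\|\one_{F_{j_0}}\Psi\|\ge\tau-wKe^{-w}\ge\tau/2 .
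\]
So the map $(\psi_j)\mapsto\Psi$ is injective on $\bigoplus_jV_j$. Since $F_{j_0}\subset A_{t+5w^2}$, every non-zero $\Psi$ in its range satisfies $\|\one_{A_{t+5w^2}}\Psi\|>\tau K^{-2}\|\Psi\|$. This proves \eqref{eq:A2}.

\smallsection{Step 3: All solutions are small at $x$}
Apply \eqref{eq:A1} at each $t_j$, sum over $j$, and use $A_t\subset A_{t_j}$ and \eqref{eq:A2}. This gives
\[
\nu(A_t,K^3\tau)\le\frac kw\,\nu(A_{t+5w^2},\tau)\qquad\text{for }\tau\ge e^{-w},\quad0\le t\le R-5w^2 .
\]
After $p$ iterations we obtain $\nu(A_0,K^{3p}e^{-w})\le(k/w)^p|Q|<1$. Therefore
\begin{equation}\label{eq:A3}
|\psi(x)|\le K^{3p}e^{-w}\|\psi\|\qquad\text{for all }\psi\in\mathcal S .
\end{equation}

\smallsection{Step 4: The sharp rate}
For $y\in Q$, the restriction of $G_1(\cdot,y)-G_i(\cdot,y)$ to $Q$ is a solution of norm at most $K$. By \eqref{eq:A3} it is at most $e^{-w/2}$ in absolute value at $x$. Together with \eqref{eq:Gi}, this shows that $G_1$ decays with respect to all the weights:
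\[
|G_1(x,y)|\le e^{s-\max_ig_i(y)}+e^{-w/2}.
\]
Formula \eqref{eq:gf} with $A=A_{w/2}$ now gives, for every $\psi\in\mathcal S$, a point $x'\in A_{w/2+2s}$ with
\[
|\psi(x)|\le e^{4s-w/2}|\psi(x')|,\qquad r(x')\ge r(x)-w/2-2s .
\]
We can repeat this as long as $r$ exceeds $R$ at the current point. For every $x\in Q$ we conclude that
\[
|\psi(x)|\le\exp\Big(-(r(x)-R)\,\frac{w/2-4s}{w/2+2s}\Big)\max_Q|\psi| ,
\]
the case $r(x)\le R$ being trivial. Since $r(x)\le C_0\ell+s$, $R=o(\ell)$ and $s=o(w)$, the exponent is $-r(x)+o(\ell)$.
\end{proof}

\begin{thebibliography}{MPP02}

\bibitem[AM93]{AM93}
M.~Aizenman and S.~Molchanov.
\newblock Localization at large disorder and at extreme energies: an elementary derivation.
\newblock {\em Comm. Math. Phys.}, 157:245--278, 1993.

\bibitem[BM20]{BM20}
S.~Becker and A.~Menegaki.
\newblock The optimal spectral gap for regular and disordered harmonic networks of oscillators.
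\newblock arXiv:2009.06572, 2020.

\bibitem[BMY23]{BMY23}
S.~Becker, A.~Menegaki, and J.~Yu.
\newblock Spectral analysis and phase transitions for long-range interactions in harmonic chains of oscillators.
\newblock arXiv:2309.00945, 2023.

\bibitem[CGK09]{CGK09}
J.-M. Combes, F.~Germinet, and A.~Klein.
\newblock Generalized eigenvalue-counting estimates for the Anderson model.
\newblock {\em J. Stat. Phys.}, 135:201--216, 2009.

\bibitem[CT73]{CT73}
J.-M. Combes and L.~Thomas.
\newblock Asymptotic behaviour of eigenfunctions for multiparticle Schr\"odinger operators.
\newblock {\em Comm. Math. Phys.}, 34:251--270, 1973.

\bibitem[DK89]{DK89}
H.~von Dreifus and A.~Klein.
\newblock A new proof of localization in the Anderson tight binding model.
\newblock {\em Comm. Math. Phys.}, 124:285--299, 1989.

\bibitem[FS83]{FS83}
J.~Fr\"ohlich and T.~Spencer.
\newblock Absence of diffusion in the Anderson tight binding model for large disorder or low energy.
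\newblock {\em Comm. Math. Phys.}, 88:151--184, 1983.

\bibitem[GS20]{GS20}
I.~Goldsheid and S.~Sodin.
\newblock Lower bounds on Anderson-localised eigenfunctions on a strip.
\newblock arXiv:2012.03017, 2020.

\bibitem[Kes86]{Kes86}
H.~Kesten.
\newblock Aspects of first passage percolation.
\newblock In {\em Lecture Notes in Math.} 1180, pages 125--264. Springer, 1986.

\bibitem[Klo16]{Klo16}
F.~Klopp.
\newblock Resonances for large one-dimensional ``ergodic'' systems.
\newblock {\em Anal. PDE}, 9:259--352, 2016. arXiv:1210.1000.

\bibitem[Lu26]{Lu26}
J.~Lu.
\newblock Log-Sobolev inequalities for boundary-driven anharmonic chains.
\newblock arXiv:2607.13953, 2026.

\bibitem[Men20]{Men20}
A.~Menegaki.
\newblock Quantitative rates of convergence to non-equilibrium steady state for a weakly anharmonic chain of oscillators.
\newblock {\em J. Stat. Phys.}, 181:53--94, 2020.

\bibitem[Min96]{Min96}
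N.~Minami.
\newblock Local fluctuation of the spectrum of a multidimensional Anderson tight binding model.
\newblock {\em Comm. Math. Phys.}, 177:709--725, 1996.

\bibitem[MPP02]{MPP02}
G.~Metafune, D.~Pallara, and E.~Priola.
\newblock Spectrum of Ornstein--Uhlenbeck operators in $L^p$ spaces with respect to invariant measures.
\newblock {\em J. Funct. Anal.}, 196:40--60, 2002.

\bibitem[RLL67]{RLL67}
Z.~Rieder, J.~L. Lebowitz, and E.~Lieb.
\newblock Properties of a harmonic crystal in a stationary nonequilibrium state.
\newblock {\em J. Math. Phys.}, 8:1073--1078, 1967.

\bibitem[SW86]{SW86}
B.~Simon and T.~Wolff.
\newblock Singular continuous spectrum under rank one perturbations and localization for random Hamiltonians.
\newblock {\em Comm. Pure Appl. Math.}, 39:75--90, 1986.

\bibitem[Vil09]{Vil09}
C.~Villani.
\newblock Hypocoercivity.
\newblock {\em Mem. Amer. Math. Soc.}, 202(950), 2009.

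\bibitem[Weg81]{Weg81}
F.~Wegner.
\newblock Bounds on the density of states in disordered systems.
\newblock {\em Z. Phys. B}, 44:9--15, 1981.

\bibitem[Zer98]{Zer98}
M.~P.~W. Zerner.
\newblock Directional decay of the Green's function for a random nonnegative potential on $\ZZ^d$.
\newblock {\em Ann. Appl. Probab.}, 8:246--280, 1998.

\bibitem[ZWC22]{ZWC22}
B.~Zhou, X.~Wang, and S.~Chen.
\newblock Exponential size scaling of the Liouvillian gap in boundary-dissipated systems with Anderson localization.
\newblock arXiv:2201.02085, 2022.

\end{thebibliography}

\end{document}
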